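\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Bb}{\overline{B}}

\title[Independence of tautological classes by counting relations]{Independence of tautological classes on strata of differentials by counting relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Larson proved that the divisor classes generating the tautological ring of a stratum of $\ell$-differentials are independent up to a degree determined by the genus and the number of simple zeros. We give a simpler proof, for the same strata and in the same range. We show that the discriminant can impose at most one new relation in each degree, and that the known formula for the $\kappa$ class of that degree already accounts for it. The proof uses no mixed Hodge theory and computes no discriminant classes. We also recover their cohomological stability theorem with its explicit range.
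\end{abstract}

\maketitle

\section{Introduction}

A meromorphic section of $K^{\otimes \ell}$ on a smooth complex curve defines a flat metric whose singularities are governed by the orders of the zeros and poles. Fixing these orders gives a \emph{stratum of differentials}. For $\ell \geq 1$ and integers $\mu = (m_1, \ldots, m_n)$ with sum $\ell(2g-2)$ and $2g-2+n>0$, the projectivized stratum is
\[
\P^\ell(\mu) = \Big\{(C, p_1, \ldots, p_n) \in \M_{g,n} : \O_C\big(\textstyle\sum m_i p_i\big) \cong K_C^{\otimes \ell}\Big\}.
\]
It is smooth, and by \cite{BCGGM, Schmitt} each component has dimension
\begin{equation} \label{dim}
\begin{cases}
2g-2+n & \text{if it consists of $\ell$th powers of holomorphic $1$-forms,}\\
2g-3+n & \text{otherwise.}
\end{cases}
\end{equation}

All Chow and cohomology groups in this paper have rational coefficients. Let $\psi_i$ be the cotangent class at $p_i$, and let $\kappa_j = \pi_*(c_1(\omega_\pi)^{j+1})$, where $\pi$ is the universal curve. With this convention, $\kappa_j$ is compatible with forgetting points. Let $\eta$ be the first Chern class of the line bundle spanned by the differential. These classes generate the \emph{tautological ring} $R^*(\P^\ell(\mu)) \subseteq A^*(\P^\ell(\mu))$. By \cite[Proposition 2.1]{Chen}, they satisfy
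\begin{equation} \label{known}
\eta = (\ell + m_i)\psi_i \qquad \text{and} \qquad \kappa_j + \sum_{i=1}^n \psi_i^j = (2g-2+n)(\eta/\ell)^j.
\end{equation}
So the tautological ring is generated by $\eta$ when there is no pole of order $\ell$, and by the $\psi$ classes at such poles otherwise.

On $\M_{g,n}$, the tautological generators are independent in degrees up to $g/3$. Chen and Larson \cite{CL} found the corresponding result for strata with many simple zeros. To state it, write $\mu = (m_1, \ldots, m_k, 1^N)$, so that $n = k+N$. Put $\delta = 1$ if $\ell = 1$ and all $m_i \geq 0$, and $\delta = 0$ otherwise. Set
\[
e = N - g + \delta.
\]

\begin{thm}[{\cite[Theorem 1.1]{CL}}] \label{main}
If $\ell = 1$, assume that the poles do not consist of a single simple pole. Then the surjection
\[
\begin{aligned}
\qq[\eta] &\to R^*(\P^\ell(\mu)) && \text{if no $m_i$ equals $-\ell$,} \\
\qq[\psi_i : m_i = -\ell] &\to R^*(\P^\ell(\mu)) && \text{otherwise,}
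\end{aligned}
\]
is bijective in every degree $d \leq \min\{g/3,\ e-1\}$.
\end{thm}

The excluded strata are empty by the residue theorem, so this assumption is necessary, and it is implicit in \cite{CL}.

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. We keep the geometric setup of \cite{CL}. The simple zeros are allowed to collide, which embeds most of the stratum in a projective bundle, and the resulting boundary is then excised. The argument is simplified in three ways.

\begin{enumerate}
\item In \cite{CL}, the relations imposed by the discriminant are calculated with bundles of principal parts. We only count them. There is at most one new relation in each degree $j$. The formula for $\kappa_j$ in \eqref{known} is a new relation in degree $j$, so there are no others.
\item We excise in Chow groups, and apply the cycle class map only to the resulting identity. This removes Borel--Moore homology and the weight filtration, and the cohomology of the boundary is never needed.
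\item In \cite[Section 2.2]{CL}, the locus where the projective bundle structure fails is bounded by separate arguments for holomorphic abelian, meromorphic abelian and higher-order differentials, the first two by induction. We use one dimension count on the Serre dual linear system. It develops the idea, used for $\ell \geq 2$ in \cite[Lemma 2.3]{CL}, of passing to $(\ell-1)$-differentials.
\end{enumerate}
The dimension count is in Section \ref{sec:bundle}, and Theorem \ref{main} is proved in Section \ref{sec:rel}.

In Section \ref{sec:stab}, we use the same dimension count to recover the stability theorem of Chen and Larson.

\begin{thm}[{\cite[Theorem 1.2 and Lemma 4.2]{CL}}] \label{stable}
Suppose that $m_1, \ldots, m_k > -\ell$. Then
\[
\qq[\eta] \to H^*(\P^\ell(m_1, \ldots, m_k, 1^N)/\mathbb{S}_N)
\]
is bijective in every cohomological degree $q \leq \min\{(2g-5)/3,\ e/2\}$. In particular, for fixed $\ell$ and $m_1, \ldots, m_k$, it is bijective in any given degree once $g$ is large.
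\end{thm}

Our proof of Theorem \ref{stable} rests on the comparison between boundary strata and monomials in \cite[Section 4]{CL}. We observe that this comparison gives injectivity together with surjectivity, so it needs neither the calculation of pure weight cohomology in \cite{CL} nor Theorem \ref{main}.

\begin{rem}
Tosteson \cite{Tosteson} independently proved Theorem \ref{stable} for $\ell = 1$, in a smaller range, by means of an $h$-principle. That approach also describes the integral homology, which we do not consider.
\end{rem}

\section{The projective bundle $Y(\m)$} \label{sec:bundle}

In this section we assume $g \geq 2$. Besides \eqref{dim} and \eqref{known}, the one substantial result we use is the description of the stable cohomology of $\M_{g,k}$ due to Harer, Looijenga and Madsen--Weiss \cite{Harer, Looijenga, MW}. The ranges are those of Boldsen and Randal-Williams; see \cite[Theorems 1.1 and 1.2]{Wahl} and the discussion of punctures following them.

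\begin{thm} \label{harer}
The map $\qq[\kappa_1, \kappa_2, \ldots, \psi_1, \ldots, \psi_k] \to H^*(\M_{g,k})$ is injective in cohomological degrees at most $2g/3$, and bijective in cohomological degrees at most $(2g-2)/3$.
\end{thm}

\subsection{Notation}
We work with Deligne--Mumford stacks and use the basic properties of their rational Chow groups \cite{Vistoli}: excision, the projective bundle formula, and surjectivity of pushforward along a proper surjection. We also use the following standard fact.
\begin{equation} \label{remove}
\parbox{0.82\textwidth}{Removing a closed substack of codimension at least $c$ from a smooth stack does not change $H^j$ for $j \leq 2c-2$.}
\end{equation}

Fix $g$ and $\ell$. Any vector $\m = (m_1, \ldots, m_k)$ of integers determines $N = \ell(2g-2) - \sum m_i$, and hence $n$, $\delta$ and $e$ as in the introduction. We also put
\[
s = \min\{e+1,\ g-2\},
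\]
and write $e(\m)$ and $s(\m)$ when the vector varies. Assume $e \geq 0$.

For $(C, p_1, \ldots, p_k) \in \M_{g,k}$, let $L = K_C^{\otimes \ell}(-\sum m_i p_i)$. Following \cite{CL}, let $\Xb = \Xb(\m)$ parameterize $k$-pointed curves together with a divisor $D \in |L|$. It is a closed substack of the $N$th symmetric power of the universal curve $\C \to \M_{g,k}$. The open locus where $D + \sum p_i$ is reduced is
\[
X = X(\m) = \P^\ell(m_1, \ldots, m_k, 1^N)/\mathbb{S}_N.
\]

Let $\Lambda = \qq[\eta, \psi_1, \ldots, \psi_k, \kappa_1, \kappa_2, \ldots]$ be the polynomial ring, graded by codimension. Pullback from $A^*(X)$ to $A^*(\P^\ell(\mu))$ is injective. Therefore \eqref{known} shows that, for suitable $c_j \in \qq$, the elements
\begin{equation} \label{rels}
\alpha_i = (\ell + m_i)\psi_i - \eta \quad (1 \leq i \leq k), \qquad
\rho_j = \kappa_j + \sum_{i=1}^k \psi_i^j - c_j \eta^j \quad (j \geq 1)
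\end{equation}
of $\Lambda$ vanish in $A^*(X)$.

\subsection{Where the linear system jumps}
We first note that $2g-3+n$ also bounds the dimension of a stratum of ``$0$-differentials,'' that is, of $n$-pointed curves with a nonconstant function $t$, up to scale, having a prescribed divisor supported on the markings. Indeed, if $t$ has $n_0$ distinct zeros and poles, then $dt/t$ has $2g-2+n_0$ zeros. So $t$ has at most this many critical values in $\mathbb{C}^*$, and they determine $(C,t)$ up to finitely many choices. Scaling removes one parameter, and the remaining markings add $n - n_0$.

Riemann--Roch gives $\dim |L| = e + h^0(K_C \otimes L^{-1}) - \delta$. This is at least $e$, because the constant functions are sections of $K_C \otimes L^{-1}$ when $\delta = 1$.

\begin{lem} \label{jump}
For $v \geq 1$, the locus $Z_v \subset \M_{g,k}$ where $\dim |L| = e+v$ has codimension at least $s+v$.
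\end{lem}

\begin{proof}
Let $T$ parameterize points of $Z_v$ together with a nonzero section $t$, up to scale, of
\[
K_C \otimes L^{-1} = K_C^{\otimes(1-\ell)}\big(\textstyle\sum m_i p_i\big).
\]
If $\ell = 1$, we require $t$ to be nonconstant. The fibers of $T \to Z_v$ are nonempty of dimension $v + \delta - 1$.

The section $t$ has $2g-2-N$ zeros. After marking those distinct from the $p_i$, we can view $1/t$ as a point in one of finitely many strata of $(\ell-1)$-differentials with at most $k+2g-2-N$ markings. This point determines the point of $T$. If $\ell \geq 2$ and $1/t$ is a power of a holomorphic $1$-form, then it has no poles, so there are only $k$ markings. By \eqref{dim} and the bound for $0$-differentials,
\[
\dim Z_v + v + \delta - 1 = \dim T \leq \max\{4g-5+k-N,\ 2g-2+k\}.
\]
Hence $\dim Z_v + v \leq 3g-3+k - \min\{e+1,\ g-2\}$.
\end{proof}

Let $Y = Y(\m) \subset \Xb$ be the open part lying over the complement of all the $Z_v$. By Grauert's theorem, it is the projectivization of a vector bundle of rank $e+1$ with fibers $H^0(L)$. The class $\eta = c_1(\O(-1))$ on $Y$ agrees on $X \cap Y$ with the class defined earlier. Lemma \ref{jump} gives
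\begin{equation} \label{small}
\dim Y = 2g-3+n+\delta \qquad \text{and} \qquad \dim(\Xb \smallsetminus Y) \leq \dim Y - s.
\end{equation}
The locus removed from $\M_{g,k}$ has codimension at least $s+1$. So by \eqref{remove} and the projective bundle formula,
\begin{equation} \label{HY}
H^*(\M_{g,k})[\eta] \to H^*(Y) \quad \text{is bijective in degrees at most } \min\{2e+1,\ 2g-4\}.
\end{equation}

\section{The low-degree relations on $X(\m)$} \label{sec:rel}

Throughout this section, we keep the assumption on poles from Theorem \ref{main}. We prove that \eqref{rels} is a complete list of relations in low degrees.

\begin{thm} \label{complete}
Let $1 \leq d \leq \min\{g/3,\ e-1\}$. Every element of $\Lambda_d$ that vanishes in $A^d(X)$ lies in the ideal generated by the $\alpha_i$ and the $\rho_j$.
\end{thm}

Since $\rho_j$ eliminates the variable $\kappa_j$, the quotient of $\Lambda$ by this ideal is
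\[
\qq[\eta, \psi_1, \ldots, \psi_k]/(\alpha_1, \ldots, \alpha_k).
\]
This is $\qq[\eta]$ if no $m_i$ equals $-\ell$, and $\qq[\psi_i : m_i = -\ell]$ otherwise. Thus Theorem \ref{complete} gives Theorem \ref{main} in positive degrees. Degree zero only asserts that the stratum is nonempty, which we check at the end of the section.

\begin{proof}[Proof of Theorem \ref{complete}]
The hypotheses imply $g \geq 3$ and $d \leq g-2$.

\medskip
\textbf{Step 1: the boundary.}
The complement of $X$ in $\Xb$ is covered by the following maps $\Xb(\m') \to \Xb$:
\[
\begin{array}{lll}
\m' = (m_1, \ldots, m_i+1, \ldots, m_k), & \quad D' \mapsto D' + p_i, & \quad e(\m') = e-1, \\[2pt]
\m' = (m_1, \ldots, m_k, 2), & \quad D' \mapsto D' + 2p_{k+1}, & \quad e(\m') = e-2.
\end{array}
\]
Here the assumption on poles ensures that $\m$ and $\m'$ have the same $\delta$. In each case, $\dim Y(\m') = \dim Y - 1$ and $s(\m') \geq d$. By \eqref{small}, the images of the loci $\Xb(\m') \smallsetminus Y(\m')$ have dimension less than $\dim Y - d$. Let $P \subset Y$ be the complement of their closures. By Theorem \ref{harer}, \eqref{HY} and \eqref{remove},
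\begin{equation} \label{inj}
\Lambda_j \to H^{2j}(P) \quad \text{is injective for } j \leq d.
\end{equation}

Let $A_1, \ldots, A_k$ and $B$ be the preimages of $P$ under the maps above. Each is open in the corresponding projective bundle $Y(\m')$. Also, $\M_{g,k+1}$ is the complement in $\C$ of the disjoint marked sections $\Sigma_1, \ldots, \Sigma_k$. Hence we have surjections
\begin{equation} \label{gen}
A^*(\M_{g,k})[\eta] \twoheadrightarrow A^*(A_i) \qquad \text{and} \qquad A^*(\C)[\eta] \twoheadrightarrow A^*(B).
\end{equation}
The divisor $A_i \subset P$ is the family of hyperplanes cut out by the evaluation map $\O(-1) \to L|_{p_i}$, so its class is $\alpha_i$. By \eqref{gen}, any Chow class supported on $A_i$ lies in $\alpha_i \cdot A^*(\M_{g,k})[\eta]$.

Let $\pi \colon \C_P \to P$ be the pullback of the universal curve, and let $\Bb$ be the closure of $B$ in $\C_P$. The condition $D \geq 2p_{k+1}$ is closed, so $\Bb \cap \Sigma_i$ lies over $A_i$. Thus, over $P' = P \smallsetminus \bigcup A_i$, the map $B \to P$ is proper with image $P' \smallsetminus X$. Put $x = c_1(\omega_\pi)$ and
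\[
\beta_j = \pi_*(x^{j-1} \cdot [\Bb]) \in H^{2j}(P) \qquad (j \geq 1).
\]

\medskip
\textbf{Step 2: there is at most one new relation in each degree.}
Let $1 \leq j \leq d$, and suppose $f \in \Lambda_j$ vanishes in $A^j(X)$. We claim that
\begin{equation} \label{span}
f \in \sum_{i=1}^k \Lambda_{j-1}\, \alpha_i + \sum_{h=1}^j \Lambda_{j-h}\, \beta_h \qquad \text{in } H^{2j}(P).
\end{equation}
Apply excision first to $P' \smallsetminus X \subset P'$ and then to $\bigcup A_i \subset P$. With \eqref{gen}, this gives
\[
f = \pi_*(\gamma \cdot [\Bb]) + \sum_{i=1}^k \gamma_i \alpha_i \qquad \text{in } A^j(P),
\]
where $\gamma \in A^*(\C)[\eta]$ and $\gamma_i \in A^*(\M_{g,k})[\eta]$ have degree $j-1$.

Now pass to cohomology. Since $2j-2 \leq (2g-2)/3$, Theorem \ref{harer} shows that each $\gamma_i$ comes from $\Lambda$. Applied to the outer terms of the Gysin sequence
\[
\bigoplus_{i=1}^k H^{*-2}(\Sigma_i) \to H^*(\C) \to H^*(\M_{g,k+1}),
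\]
it also shows that $\gamma$ is a $\Lambda$-linear combination of $1, x, \ldots, x^{j-1}$ and, if $j \geq 2$, the classes $[\Sigma_i]$. The powers of $x$ contribute multiples of the $\beta_h$. The Chow class $\pi_*([\Sigma_i] \cdot [\Bb])$ is supported on $A_i$, so it is $\alpha_i$ times an element of degree one of $A^*(\M_{g,k})[\eta]$. For $j \geq 2$, the cohomology class of that element again comes from $\Lambda$. This proves \eqref{span}.

\medskip
\textbf{Step 3: the new relation is the known one.}
By \eqref{inj}, we may regard $\Lambda_j$ as a subspace of $H^{2j}(P)$ for $j \leq d$. Let
\[
I_j = (\alpha_1, \ldots, \alpha_k, \rho_1, \ldots, \rho_j) \subset \Lambda.
\]
We show by induction that $\beta_j \in I_j$ for $1 \leq j \leq d$. Taking $f = \rho_j$ in \eqref{span} and using the inductive hypothesis, we get
\[
\rho_j - a\beta_j \in I_{j-1} \qquad \text{for some } a \in \qq.
\]
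Setting every variable except $\kappa_j$ to zero kills $I_{j-1}$ but not $\rho_j$. Hence $a \neq 0$, and so $\beta_j \in I_j$. The theorem now follows from \eqref{span} with $j = d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to see that the stratum is nonempty when $e \geq 1$. If $g \leq 1$, then $\deg L = N \geq 2g$. So $|L|$ is base point free, and its general member is reduced and avoids the $p_i$.

Let $g \geq 2$, and suppose $X \cap Y$ is empty. Then $Y$ is covered by strata with fewer than $n$ markings. By \eqref{dim} and \eqref{small}, we must have $\delta = 0$, and one of these strata must have exactly $n-1$ markings and contain $\ell$th powers of holomorphic $1$-forms. Since $N = e+g \geq 3$, a simple zero survives the one collision, so $\ell = 1$. That collision has removed all the poles, so $\mu$ has a single simple pole. This is the excluded case.
\end{proof}

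\begin{rem}
The Madsen--Weiss theorem is only a convenience here. One may replace $\qq[\kappa_1, \kappa_2, \ldots]$, both in $\Lambda$ and in Theorem \ref{harer}, by the stable cohomology ring of $\M_g$. By \cite{Miller, Morita} and the structure theorem for Hopf algebras, that ring is free graded-commutative with the $\kappa_j$ among its generators, and this is all that the proof of Theorem \ref{main} uses.
\end{rem}

\begin{rem}
The term $g-2$ in the definition of $s$ is needed. For $\ell = 2$ and $\m = (2g-2)$, we have $e = g-2$ and $Z_1 = \P^1(2g-2)$. The preimage of $Z_1$ in $\Xb$ then has codimension $e$, which is less than the bound $e+1$ stated in \cite[Lemma 2.3]{CL}. As our proofs show, this affects neither Theorem \ref{main} nor Theorem \ref{stable}.
\end{rem}

\section{The cohomology of $X(\m)$ in the stable range} \label{sec:stab}

Now suppose that all $m_i > -\ell$. As in \cite[Section 4]{CL}, we stratify $\Xb$ by the multiplicities of $D$. For $\tau = (a_1, \ldots, a_k; b_1, b_2, \ldots)$, let $S_\tau$ be the locus where $D$ has multiplicity $a_i$ at $p_i$ and has exactly $b_h$ other points of multiplicity $h+1$. Then $S_0 = X$, and $S_\tau$ is a finite group quotient of $X(\m_\tau)$, where
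\[
\m_\tau = (m_1+a_1, \ldots, m_k+a_k, 2^{b_1}, 3^{b_2}, \ldots).
\]
Put $|\tau| = \sum a_i + \sum h b_h$. On $S_\tau$, the divisor $D + \sum p_i$ has $n - |\tau|$ distinct points, and at least $N - 2|\tau|$ of them are unmarked simple zeros. In particular, $e(\m_\tau) \geq e - 2|\tau|$. By \eqref{dim}, $S_\tau$ is smooth of dimension $\dim Y - |\tau|$, with one exception: if $\ell \geq 2$ and $2|\tau| \geq N$, some components may have dimension one larger.

\begin{proof}[Proof of Theorem \ref{stable}]
We use induction on $q \geq 0$, for all $\m$ at once. The hypotheses give $g \geq 3$, $e \geq 2q$ and $s \geq q+1$. Write $X^\circ = X \cap Y$. By \eqref{small} and \eqref{remove}, we have $H^q(X) = H^q(X^\circ)$.

Let $j \leq q+1$, and interpret $\Lambda_{j/2}$ and $\qq[\eta]_{j/2}$ as zero when $j$ is odd. Theorem \ref{harer} and \eqref{HY} give $H^j(Y) = \Lambda_{j/2}$. We claim that
\begin{equation} \label{count}
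\dim H^j(Y, X^\circ) \leq \dim \Lambda_{j/2} - \dim \qq[\eta]_{j/2}.
\end{equation}
Add the strata to $X^\circ$ in order of increasing $|\tau|$. The Thom isomorphism and the exact sequences of triples give
\[
\dim H^j(Y, X^\circ) \leq \sum_{1 \leq |\tau| \leq j/2} \dim H^{j-2|\tau|}(S_\tau \cap Y).
\]
The exceptional components do not contribute: they have $2|\tau| \geq N = e+g \geq 2q+3$, and hence codimension at least $q+1$.

If $q = 0$, the sum is empty. Otherwise $j \leq 2q \leq 2s-2$. Since $S_\tau \smallsetminus Y$ has codimension at least $s - |\tau|$ in $S_\tau$, we may replace $S_\tau \cap Y$ by $S_\tau$ using \eqref{remove}. Moreover,
\[
j - 2|\tau| \leq q - |\tau| \leq e(\m_\tau)/2.
\]
By induction, each summand is therefore zero for odd $j$ and at most one for even $j$. For even $j$, the indices $\tau$ in the sum give distinct monomials
\[
\eta^{j/2-|\tau|} \prod_i \psi_i^{a_i} \prod_h \kappa_h^{b_h} \in \Lambda_{j/2},
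\]
none of which is $\eta^{j/2}$. This proves \eqref{count}.

Finally, consider the exact sequence
\[
H^j(Y, X^\circ) \to \Lambda_{j/2} \to H^j(X^\circ).
\]
By \eqref{rels}, the image of the second map is the image of $\qq[\eta]_{j/2}$. So \eqref{count} forces both $H^j(Y, X^\circ) \to H^j(Y)$ and $\qq[\eta]_{j/2} \to H^j(X^\circ)$ to be injective. For $j = q$, the second statement is the required injectivity. For $j = q+1$, the first shows that $H^q(Y) \to H^q(X^\circ)$ is onto, which gives the required surjectivity.
\end{proof}

\end{document}
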